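\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\begin{document}
\title{Sharp homogenisation of stochastic PDEs\\ with multiscale structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
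\maketitle

\begin{abstract}
We consider linear parabolic stochastic PDEs in which the operator and the Gaussian noise oscillate on the same small scale. Hairer and Kelly showed in one dimension that resonances between the two can amplify the noise of the homogenised equation. We determine the optimal range of Sobolev spaces for their three limit theorems, in every dimension and for bounded measurable coefficients. For space-time white noise we find the exact order of the Wasserstein distance to the limit. Finally, with no assumption on the size of the noise, we identify all possible limits and give a necessary and sufficient condition for convergence.
\end{abstract}

\section{Introduction}

Seen from far away, a composite medium conducts heat like a homogeneous one. For periodic media and deterministic sources this is the content of classical homogenisation theory \cite{BLP}. The picture is much the same for random sources that are regular in space \cite{Ich,WD}. A rough source behaves differently, because it carries energy at the scale of the microstructure.

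A model for this situation is the equation
\begin{equation}\label{e:spde}
du_\eps=\CL_\eps u_\eps\,dt+\sum_{k\in\Z^d}q_k(x/\eps)\,e^{ik\cdot x}\,dW_k(t)\;,\qquad u_\eps(0)=0\;,
\end{equation}
on the torus $\T^d=(\R/2\pi\Z)^d$, where $\eps^{-1}$ is an integer and
\[
\CL_\eps=\rho(x/\eps)^{-1}\,\nabla\cdot A(x/\eps)\nabla\;.
\]
The functions $A$, $\rho$ and $q_k$ are periodic, $\rho$ has mean one, and the $W_k$ are the Fourier coefficients of a cylindrical Wiener process. The generator of a centred periodic diffusion can be put in this form, with $\rho$ its invariant density (Remark~\ref{r:diffusion}). We write $\bar\CL$ for the homogenised operator. The limit suggested by the deterministic theory, which we call the \emph{classical solution}, is
\begin{equation}\label{e:classical}
du=\bar\CL u\,dt+\sum_k\scal{q_k,\rho}\,e^{ik\cdot x}\,dW_k(t)\;,\qquad u(0)=0\;.
\end{equation}

Hairer and Kelly \cite{HK} studied \eqref{e:spde} for $d=1$ and twice differentiable coefficients, and proved three limit theorems. If $q_k$ decays like $|k|^{-\alpha}$ with $0<\alpha<1$, then $u_\eps$ converges to the classical solution. If that solution vanishes and $|k|^\alpha q_k$ converges, then $\eps^{-\alpha}u_\eps$ converges in law to a heat equation driven by white noise. If $q_k$ converges without decaying, the limit is in general not the classical solution. In particular, space-time white noise ($q_k=1$) is multiplied by the $L^2$ norm $\norm\rho\ge1$. All three results hold in Sobolev spaces of negative order, and the last two come without a rate.

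Later work has gone mainly towards nonlinear singular equations \cite{CX1,CX2,HS1,HS2}. The operators there are in divergence form, so that $\rho=1$ and white noise is not amplified. We know of no later improvement of the three theorems of \cite{HK}. The purpose of this article is to find their optimal form, and to settle the problem raised in \cite{HK} of deciding which noises lead to the classical solution.

Fix $T>0$, write $\CC_\gamma=C([0,T],H^\gamma(\T^d))$, and set
\[
\tn{v}_\gamma^2=\E\sup_{t\le T}\norm{v(t)}_{H^\gamma}^2\;,\qquad \CW_\gamma(v,v')=\inf\tn{v-v'}_\gamma\;,
\]
where the infimum runs over all couplings of $v$ and $v'$. For white noise our result is the following.

\begin{thm}\label{t:white}
Let $A$ and $\rho$ be bounded, measurable and uniformly positive, and let $q_k=1$ for all $k$. Let $\hat u$ solve $\partial_t\hat u=\bar\CL\hat u+\norm\rho\,\xi$ with $\hat u(0)=0$, where $\xi$ is space-time white noise. Then
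\[
\CW_\gamma(u_\eps,\hat u)\lesssim
\begin{cases}
\eps^{1-\frac d2-\gamma}&\text{if }-\frac d2<\gamma<1-\frac d2\;,\\[2pt]
\eps\,|\log\eps|^{1/2}&\text{if }\gamma\le-\frac d2\;.
\end{cases}
\]
If $\rho$ is not constant, the reverse inequality holds as well.
\end{thm}

The range $\gamma<1-\frac d2$ consists of all $\gamma$ for which $\hat u$ takes values in $H^\gamma$. In dimension one, for example, the distance in $C([0,T],L^2)$ is exactly of order $\sqrt\eps$. The logarithm cannot be removed by any choice of coupling. Its origin is that the amplification takes a time of order $\eps^2$ to set in, and $[0,T]$ contains of order $\eps^{-2}$ intervals of that length.

Theorem~\ref{t:three} below treats all three regimes of \cite{HK} in every dimension, under a weaker assumption on the noise. For $d=1$, the ranges of $\gamma$ for which convergence holds in $\CC_\gamma$ compare as follows.
\begin{center}
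\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
&\cite[Theorems 4.1, 4.3, 4.4]{HK}&Theorem~\ref{t:three}\\\hline
classical limit&$\gamma<-s_\alpha$, with $s_\alpha=0\vee\frac32(1-2\alpha)$&$\gamma<1\wedge(\frac12+\alpha)$\\
fluctuations&$\gamma<-\frac32(\alpha\vee(1-\alpha))$&$\gamma<\frac12\wedge(1-\alpha)$\\
non-decaying noise&$\gamma<-1$ at best&$\gamma<\frac12$
\end{tabular}
\end{center}
None of the ranges in the last column can be enlarged. In the first regime, \cite{HK} bounds the mean square error by $\eps^\theta$ for $\theta<2\alpha\wedge\frac43(-\gamma-s_\alpha)$. We obtain its exact worst-case order for every admissible $\gamma$, which is $\eps^{2\alpha}$ as soon as $\gamma<\frac12\wedge(1-\alpha)$. The second theorem turns out to be false for $\alpha\ge1$, and Proposition~\ref{p:large} describes what replaces it.

Our last result needs no decay or convergence of the $q_k$, which may even depend on $\eps$. The full statement is Theorem~\ref{t:all}.

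\begin{thm}\label{t:allintro}
Whatever the $q_k\in L^2$ and $\gamma\in\R$, a limit in law of $u_\eps$ in $\CC_\gamma$ solves a heat equation $dv=\bar\CL v\,dt+\sum_m\Lambda_me^{im\cdot x}d\hat W_m$ with constants $\Lambda_m$. If the covariance of the noise is bounded by a fixed multiple of that of white noise and $\gamma<1-\frac d2$, then $u_\eps$ converges in law if and only if
\[
\sum_{l\in\Z^d}\big|\scal{q_{m+l/\eps}\,e^{il\cdot y},\rho}\big|^2
\]
converges for every $m\in\Z^d$. The limit of this sum is then $\Lambda_m^2$.
\end{thm}

\begin{rmk}
Our lower bounds concern non-constant $\rho$, which is the case in which white noise is amplified. We do not claim that the rates are optimal when $\rho=1$.
\end{rmk}

The sums in Theorem~\ref{t:allintro}, and the idea of combining the resonant modes into a single Brownian motion, are due to \cite{HK}. We split the equation into Bloch fibres, which is a classical device \cite{BLP} and has been used for a stochastic Schr\"odinger equation in \cite{ZD}. On each fibre we prove a resolvent bound in the spirit of the operator error estimates of Birman and Suslina \cite{BS} and of Zhikov and Pastukhova \cite{ZP}. Estimates of this kind with a spectral parameter, and their use for parabolic problems, appear in \cite{Sus,MS}. The version needed here is square integrable along the imaginary axis, uniformly over the fibres. Plancherel's theorem turns it into a variance bound with no loss, and no separate treatment of the high modes is needed.

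Section~\ref{s:form} sets up the equation and the assumptions. Section~\ref{s:prelim} contains the deterministic estimates. The convergence results are stated in full and proved in Section~\ref{s:conv}.

\section{Formulation of the SPDE and some notation}\label{s:form}

We use the scalar product $\scal{f,g}=(2\pi)^{-d}\int_{\T^d}f\cdot\bar g$, with norm $\norm\cdot$, and a star denotes the corresponding adjoint. We write
\[
e_k(x)=e^{ik\cdot x}\;,\quad \scal k=(1+|k|^2)^{1/2}\;,\quad J=(1-\Delta)^{1/2}\;,\quad \norm f_{H^\gamma}=\norm{J^\gamma f}\;,\quad f^\eps(x)=f(x/\eps)\;,
\]
and $\gamma_+=\gamma\vee0$. For an operator $Q$ on $L^2$, the Schatten norm $\norm Q_p$ is the $\ell^p$ norm of its singular values. Thus $\norm Q_2$ is the Hilbert--Schmidt norm and $\norm Q_\infty$ the operator norm.

The parameter $\eps$ is always assumed small enough. Constants implicit in $\lesssim$ and $\asymp$ may depend on $d,A,\rho,T$, on the exponents, and on the constant in Assumption~\ref{a:noise} when it is in force. They never depend on $\eps$.

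\subsection{Formulation of the equation}

The following assumption holds throughout.

\begin{ass}\label{a:elliptic}
The functions $A\colon\T^d\to\R^{d\times d}$ and $\rho\colon\T^d\to\R$ are bounded and measurable, and $\scal{\rho,1}=1$. There is $\nu>0$ such that $\rho\ge\nu$ and $\xi\cdot A\xi\ge\nu|\xi|^2$ for all $\xi\in\R^d$. The matrix $A$ need not be symmetric.
\end{ass}

\begin{rmk}\label{r:diffusion}
The operator of \cite{HK} is $b\,\partial_y+\frac12\sigma^2\partial_y^2$ with $\int_0^{2\pi}b/\sigma^2=0$. It equals $\rho^{-1}\partial_yA\partial_y$ for $A(y)=c\exp\int_0^y2b/\sigma^2$ and $\rho=2A/\sigma^2$. Assumption~\ref{a:elliptic} holds as soon as $b$, $\sigma$ and $1/\sigma$ are bounded.

In higher dimensions, let $\CL=\sum a_{ij}\partial_i\partial_j+b\cdot\nabla$ be smooth and elliptic, with invariant density $\rho$ and $\int b\rho=0$. Then $\rho\CL-\nabla\cdot\rho a\nabla$ is a divergence-free vector field of mean zero. It is therefore the divergence of a smooth antisymmetric matrix, which can be absorbed into $A$.
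\end{rmk}

For $\xi\in\R^d$, the corrector $\chi_\xi\in H^1$ is defined by $\nabla\cdot A(\xi+\nabla\chi_\xi)=0$ and $\scal{\chi_\xi,\rho}=0$. It satisfies $\norm{\chi_\xi}_{H^1}\lesssim|\xi|$. The homogenised operator is given by $\bar\CL e_k=-\mu(k)e_k$, where
\[
\mu(\xi)=\scal{\xi\cdot A(\xi+\nabla\chi_\xi),1}\asymp|\xi|^2
\]
is a quadratic form.

Let $W$ be a real cylindrical Wiener process on $L^2(\T^d)$ and $W_k=\scal{W,e_k}$. Then $W_{-k}=\overline{W_k}$ and $\E W_k(t)\overline{W_{k'}(t)}=t\delta_{kk'}$. The functions $q_k\in L^2$ satisfy $q_{-k}=\overline{q_k}$, and may depend on $\eps$ unless we say otherwise. The solution of \eqref{e:spde} is
\[
u_\eps(t)=\sum_k\int_0^te^{(t-s)\CL_\eps}(q_k^\eps e_k)\,dW_k(s)\;.
\]
We say that it is \emph{defined in $\CC_\gamma$} if this series converges in $L^2(\Omega,H^\gamma)$ for each $t$ and has a continuous version.

Every $k\in\Z^d$ can be written uniquely as $m+l/\eps$ with $l\in\Z^d$ and
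\[
m\in B_\eps=\{m\in\Z^d:\eps m\in(-\tfrac12,\tfrac12]^d\}\;.
\]
Let $B_\eps^\circ$ be the symmetric subset on which $\eps m\in(-\frac12,\frac12)^d$. For $m\in B_\eps$ we describe the noise by the operator $Q_m$ with
\[
Q_me_l=q_{m+l/\eps}\,e_l\;,\qquad l\in\Z^d\;.
\]
The covariance of the noise is at most $C^2$ times that of white noise precisely when $\norm{Q_m}_\infty\le C$ for all $m$.

Given an even sequence $\Lambda_m\ge0$ and a copy $\hat W$ of $W$, we write $u^\Lambda$ for the solution of
\[
du^\Lambda=\bar\CL u^\Lambda\,dt+\sum_m\Lambda_me_m\,d\hat W_m\;,\qquad u^\Lambda(0)=0\;.
\]
When the $Q_m$ are bounded, we will compare $u_\eps$ with the process
\begin{equation}\label{e:ubar}
\bar u_\eps(t)=\sum_{m\in B_\eps^\circ}e_m\sum_l\scal{q_{m+l/\eps}e_l,\rho}\int_0^te^{-\mu(m)(t-s)}\,dW_{m+l/\eps}(s)\;.
\end{equation}
Different values of $m$ involve disjoint sets of indices $m+l/\eps$. Comparing covariances, we see that $\bar u_\eps$ has the law of $u^{\Lambda_\eps}$, where $\Lambda_{\eps,m}=\norm{Q_m^*\rho}$ on $B_\eps^\circ$ and $\Lambda_{\eps,m}=0$ elsewhere.

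For the three regimes of \cite{HK} we use a single assumption.

\begin{ass}\label{a:noise}
The $q_k$ do not depend on $\eps$, and there are $\alpha,r\ge0$ with $\alpha+r>\frac d2$ such that $\norm{q_k}_{H^r}\lesssim\scal k^{-\alpha}$.
\end{ass}

The setting of \cite{HK} is $d=1$, with $r=0$ for $\alpha>\frac12$ and $r=1$ for $\alpha\le\frac12$ (see Remark~\ref{r:HK} for $\alpha=0$). The threshold $\frac d2$ is optimal by Remark~\ref{r:threshold}.

\section{Preliminary results}\label{s:prelim}

In Section~\ref{ss:diff} we reduce $\CL_\eps$ to a family of operators on the unit cell. In Section~\ref{ss:interp} we bound the operators $Q_m$, and in Section~\ref{ss:semi} we compare the cell semigroups with their homogenised counterparts.

\subsection{Properties of the diffusion}\label{ss:diff}

For $\theta\in[-\frac12,\frac12]^d$ set $D_\theta=\nabla+i\theta$ and $\fa_\theta(u,v)=\scal{AD_\theta u,D_\theta v}$ on $H^1$. Define $\CL_\theta$ by $\scal{\rho\CL_\theta u,v}=-\fa_\theta(u,v)$. The form is sectorial, so $S_\theta(\tau)=e^{\tau\CL_\theta}$ is an analytic semigroup of contractions on $L^2(\rho\,dy)$. All estimates in this section are uniform in $\theta$.

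Since $|j+\theta|\ge|j|/2$ for $j\in\Z^d$, we have, with $v_0=\scal{v,1}$,
\begin{equation}\label{e:poincare}
\norm{v-v_0}_{H^1}+|\theta|\,|v_0|\lesssim\norm{D_\theta v}\;.
\end{equation}
In particular, $|\scal{g,v}|\lesssim\norm g\norm{D_\theta v}$ whenever $g$ has mean zero.

The spaces $V_m=\{e_mf^\eps\}$, $m\in B_\eps$, decompose every $H^\gamma$ orthogonally, and
\begin{equation}\label{e:bloch}
e^{t\CL_\eps}(e_mf^\eps)=e_m\big(S_{\eps m}(t/\eps^2)f\big)^\eps\;,\qquad q^\eps_{m+l/\eps}\,e_{m+l/\eps}=e_m(Q_me_l)^\eps\;.
\end{equation}
For $j\ne0$ one has $\scal{m+j/\eps}\asymp\scal j/\eps$. Hence
\begin{equation}\label{e:weight}
\norm{e_mf^\eps}_{H^\gamma}^2\lesssim w_m\norm f_{H^\gamma}^2\;,\qquad\text{where } w_m=\scal m^{2\gamma}+\eps^{-2\gamma}\;.
\end{equation}

\begin{lemma}\label{l:basic}
Let $f\in L^2$.
\begin{itemize}
\item[(a)] If $\Re z>0$ and $U=(z-\CL_\theta)^{-1}f$, then $|z|\norm U+|z|^{1/2}\norm{D_\theta U}\lesssim\norm f$.
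\item[(b)] As $\tau\to0$, both $S_\theta(\tau)f$ and $S_\theta(\tau)^*f$ tend to $f$ in $L^2$, uniformly in $\theta$.
\item[(c)] For every $n\ge1$, $\norm{S_\theta(1)f}^2\lesssim\int_0^1\norm{S_\theta(\tau)f}_{H^{-n}}^2\,d\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), we have $z\scal{\rho U,U}+\fa_\theta(U,U)=\scal{\rho f,U}$. The real part gives $\norm{D_\theta U}^2\lesssim\norm f\norm U$. The identity itself then gives $|z|\norm U^2\lesssim\norm f\norm U$.

Now let $U=S_\theta(\tau)f$. If $f\in H^1$, then
\[
\partial_\tau\norm{\rho^{1/2}(U-f)}^2=-2\Re\fa_\theta(U,U-f)\le C\norm f_{H^1}^2\;.
\]
The first claim in (b) follows by density. The second follows from $S_\theta(\tau)^*f=\rho S'_\theta(\tau)(f/\rho)$, where $S'_\theta$ is built from the transpose of $A$.

For (c), the energy identity gives, for $\tau\le1$,
\[
\partial_\tau\big(\tau^{n+1}\norm{\rho^{1/2}U}^2\big)\le C\tau^n\norm U^2-c\tau^{n+1}\norm U_{H^1}^2\;.
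\]
By interpolation, $\tau^n\norm U^2\le(\tau^{n+1}\norm U_{H^1}^2)^{n/(n+1)}(\norm U_{H^{-n}}^2)^{1/(n+1)}$. Young's inequality thus bounds the right-hand side by $C\norm U_{H^{-n}}^2$, and we integrate over $[0,1]$.
\end{proof}

\subsection{Interpolation results}\label{ss:interp}

Let $Q_m'$ be the operator that agrees with $Q_m$ on $e_l$ for $l\neq0$ and vanishes on $e_0$.

\begin{lemma}\label{l:noise}
Let Assumption~\ref{a:noise} hold and let $\gamma<1\wedge(1+\alpha-\frac d2)$. Then there is $p\in[2,\infty]$ with $\gamma<1-\frac d2+\frac dp$ such that, for all $m\in B_\eps$,
\[
\norm{Q_m'}_p\lesssim\eps^\alpha\;,\qquad\norm{Q_m}_p\lesssim\scal m^{-\alpha}\;.
\]
\end{lemma}

\begin{proof}
For a finitely supported family $(f_l)$, define $Qe_l=f_le_l$. Then $\norm Q_2^2=\sum_l\norm{f_l}^2$. By Cauchy--Schwarz,
\begin{equation}\label{e:CS}
|\scal{f_le_l,g}|^2\le\norm{f_l}_{H^r}^2\sum_n\scal{n-l}^{-2r}|\scal{g,e_n}|^2\;.
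\end{equation}
Summing over $l$ shows that $\norm Q_\infty\lesssim\sup_l\norm{f_l}_{H^r}$ when $r>\frac d2$. The Schatten classes, the Sobolev spaces and the vector-valued $\ell^p$ spaces are complex interpolation scales \cite{BL,Sim}. Interpolating the linear map $(f_l)\mapsto Q$ between these two bounds gives
\[
\norm Q_p\lesssim\big\|(\norm{f_l}_{H^r})_l\big\|_{\ell^p}\qquad\text{if } r>\tfrac d2-\tfrac dp\;.
\]
The bound extends to infinite families by lower semicontinuity.

For $l\ne0$ we have $\norm{q_{m+l/\eps}}_{H^r}\lesssim\eps^\alpha|l|^{-\alpha}$. If $\alpha>\frac d2$, take $p=2$. If $\alpha=0$, take $p=\infty$. Otherwise take $\frac dp$ slightly smaller than $\alpha$, so that it exceeds both $\frac d2-r$ and $\gamma-1+\frac d2$. In each case the first bound follows. The second follows because $Q_m-Q_m'$ has rank one and norm $\norm{q_m}$, while $\eps\lesssim\scal m^{-1}$.
\end{proof}

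\subsection{Estimating the semigroup}\label{ss:semi}

Let $Pf$ be the constant function $\scal{f,\rho}$. We begin by observing that $\phi=1+i\chi_\theta$ is an approximate eigenfunction of $\CL_\theta$. Indeed, $D_\theta\phi=i(\theta+\nabla\chi_\theta)-\theta\chi_\theta$, so the corrector equation gives
\[
\fa_\theta(\phi,v)=\scal{g,v}-\scal{\chi_\theta A\theta,D_\theta v}\;,\qquad g=\theta\cdot A(\theta+\nabla\chi_\theta)\;.
\]
The function $g-\mu(\theta)\rho$ has mean zero and norm $O(|\theta|^2)$. By \eqref{e:poincare},
\begin{equation}\label{e:approx}
\fa_\theta(\phi,v)=\mu(\theta)\scal{\rho,v}+E(v)\;,\qquad|E(v)|\lesssim|\theta|^2\norm{D_\theta v}\;.
\end{equation}

\begin{lemma}\label{l:resolvent}
For $b\in[0,1]$ and $\Re z>0$,
\begin{equation}\label{e:resolvent}
\Big\|(z-\CL_\theta)^{-1}-\frac P{z+\mu(\theta)}\Big\|_{L^2\to H^b}\lesssim\frac{|\theta|}{|z|+|\theta|^2}+(1+|z|)^{\frac b2-1}\;.
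\end{equation}
\end{lemma}

\begin{proof}
For $|z|\ge1$, each of the two operators has norm $O(|z|^{b/2-1})$, by Lemma~\ref{l:basic}(a) and interpolation. For $|z|\le1$ it is enough to treat $b=1$. Let $\norm f=1$ and set
\[
U=(z-\CL_\theta)^{-1}f\;,\qquad c=\frac{\scal{f,\rho}}{z+\mu(\theta)}\;,\qquad w=U-c\phi\;.
\]
Then $|c|\lesssim(|z|+|\theta|^2)^{-1}$. By \eqref{e:approx}, for all $v\in H^1$,
\[
z\scal{\rho w,v}+\fa_\theta(w,v)=\scal{\rho(f-Pf-icz\chi_\theta),v}-cE(v)\;.
\]
The function $\rho(f-Pf-icz\chi_\theta)$ has mean zero and norm $O(1)$. The right-hand side is therefore $O(\norm{D_\theta v})$.

Taking $v=w$ and the real part gives $\norm{D_\theta w}\lesssim1$. By \eqref{e:poincare}, $\norm{w-w_0}_{H^1}\lesssim1$ and $|\theta||w_0|\lesssim1$. Taking $v=1$, for which $\norm{D_\theta v}=|\theta|$, gives $|z||\scal{w,\rho}|\lesssim|\theta|$. Since $w_0=\scal{w,\rho}+O(1)$, we obtain
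\[
|w_0|\lesssim1+\min\Big(\frac{|\theta|}{|z|},\frac1{|\theta|}\Big)\lesssim1+\frac{|\theta|}{|z|+|\theta|^2}\;.
\]
The claim follows from $U-c=w+ic\chi_\theta$ and $\norm{\chi_\theta}_{H^1}\lesssim|\theta|$.
\end{proof}

For $\tau\ge0$ define
\[
G_\theta(\tau)=\begin{cases}S_\theta(\tau)-e^{-\mu(\theta)\tau}P&\text{if }\theta\in(-\frac12,\frac12)^d\;,\\ S_\theta(\tau)&\text{otherwise},\end{cases}
\]
and set $G_\theta(\tau)=0$ for $\tau<0$. In both cases the Laplace transform $\hat G_\theta(z)$ obeys the bound \eqref{e:resolvent}. Indeed, in the second case $|\theta|\ge\frac12$, so the omitted term has norm $O((1+|z|)^{-1})$.

\begin{lemma}\label{l:kernel}
Let $p\in[2,\infty]$ and $\gamma<1-\frac d2+\frac dp$. There is $\beta\in(0,1)$ such that, for every operator $Q$ and every $h>0$, the function $F(\tau)=J^\gamma G_\theta(\tau)Q$ satisfies
\[
\int_\R\norm{F(\tau)}_2^2\,d\tau\lesssim\norm Q_p^2\;,\qquad\int_\R\norm{F(\tau+h)-F(\tau)}_2^2\,d\tau\lesssim h^\beta\norm Q_p^2\;.
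\]
\end{lemma}

\begin{proof}
Let $\frac1{p'}=\frac12-\frac1p$. Choose $b\in[0,1)$ with $b>\gamma+\frac d{p'}$, and $\beta\in(0,1-b)$. Then $\norm{J^{\gamma-b}}_{p'}<\infty$, and H\"older's inequality for Schatten norms gives
\[
\norm{J^\gamma\hat G_\theta(z)Q}_2\lesssim\norm{\hat G_\theta(z)}_{L^2\to H^b}\norm Q_p\;.
\]
By \eqref{e:resolvent}, uniformly in $\eta>0$ and $\theta$,
\[
\int_\R(1+|\omega|)^\beta\norm{J^\gamma\hat G_\theta(\eta+i\omega)Q}_2^2\,d\omega\lesssim\norm Q_p^2\;.
\]
Here we used $\int_\R|\theta|^2(1+|\omega|)^\beta(|\omega|+|\theta|^2)^{-2}d\omega\lesssim1$ and $\beta+b<1$.

Apply Plancherel's theorem to each Fourier coefficient of $e^{-\eta\tau}F(\tau)e_l$ and sum. Together with $|e^{i\omega h}-1|^2\le4|\omega h|^\beta$, this gives both bounds for $e^{-\eta\tau}F(\tau)$. We conclude by letting $\eta\to0$ and using Fatou's lemma.
\end{proof}

We will also need the following classical facts about the principal Bloch eigenvalue.

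\begin{lemma}\label{l:eigen}
For $\theta$ near $0$ there are rank one projections $P_\theta$, analytic in $\theta$ and commuting with $S_\theta$, such that $P_0=P$ and
\[
S_\theta(\tau)P_\theta=e^{-\lambda(\theta)\tau}P_\theta\;,\qquad\norm{S_\theta(\tau)(1-P_\theta)}_\infty\lesssim e^{-c\tau}\;,\qquad\lambda(\theta)=\mu(\theta)+O(|\theta|^3)\;,
\]
for some $c>0$. The function $\rho_\theta=P_\theta^*1$ satisfies $\rho_0=\rho$ and $\rho_{-\theta}=\overline{\rho_\theta}$.
\end{lemma}

\begin{proof}
The sectorial forms $\fa_\theta$ have a common domain and are polynomial in $\theta$. Hence $S_\theta(1)$ is analytic in $\theta$ in operator norm \cite[Theorems VII.4.2 and IX.2.6]{Kato}. By Poincar\'e's inequality, $S_0(1)(1-P)$ has norm less than one on $L^2(\rho\,dy)$. So $1$ is a simple isolated eigenvalue of $S_0(1)$. Let $P_\theta$ be the Riesz projection of $S_\theta(1)$ for the eigenvalue near $1$. By continuity, $S_\theta(1)(1-P_\theta)$ has norm at most $e^{-c}$ on $L^2(\rho\,dy)$ for small $\theta$. This gives the first two claims. The symmetry of $\rho_\theta$ holds because $A$ and $\rho$ are real.

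The function $v=\rho_\theta/\rho$ is an eigenfunction of the adjoint of $\CL_\theta$ in $L^2(\rho\,dy)$. Thus $v\in H^1$ and $\fa_\theta(u,v)=\lambda\scal{\rho u,v}$ for all $u\in H^1$. Also $\norm{v-1}\lesssim|\theta|$. Taking $u=v$ gives $\norm{D_\theta v}^2\lesssim|\lambda|$. Taking $u=\phi$ and using \eqref{e:approx} gives
\[
\lambda\,(1+O(|\theta|))=\mu(\theta)(1+O(|\theta|))+O(|\theta|^2|\lambda|^{1/2})\;.
\]
This implies first that $|\lambda|\lesssim|\theta|^2$, and then the stated expansion.
\end{proof}

\section{Convergence results}\label{s:conv}

Our upper bounds all derive from the following comparison between $u_\eps$ and the process \eqref{e:ubar}. The weights $w_m$ are those of \eqref{e:weight}.

\begin{thm}\label{t:compare}
Let $p\in[2,\infty]$ and $\gamma<1-\frac d2+\frac dp$, and suppose that $\norm{Q_m}_p\le\kappa_m<\infty$ for $m\in B_\eps$. Then $u_\eps$ is defined in $\CC_\gamma$ and
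\begin{equation}\label{e:compare}
\tn{u_\eps-\bar u_\eps}_\gamma^2\lesssim\eps^2\sum_{m\in B_\eps}w_m\kappa_m^2+\eps^2|\log\eps|\max_{m\in B_\eps}w_m\kappa_m^2\;.
\end{equation}
Conversely, suppose that $\rho$ is not constant. For every even sequence $\kappa_m\ge0$ supported in $B_\eps^\circ$, there is a noise with $\norm{Q_m}_p=\kappa_m$ and $\bar u_\eps=0$ for which the reverse inequality holds, for every $\gamma\in\R$.
\end{thm}

The next theorem is the optimal form of the three results of \cite{HK}.

\begin{thm}\label{t:three}
Let Assumption~\ref{a:noise} hold, and let $u$ be the classical solution \eqref{e:classical}.
\begin{itemize}
\item[(i)] For $\gamma<1\wedge(1+\alpha-\frac d2)$,
\begin{equation}\label{e:strong}
\tn{u_\eps-u}_\gamma^2\lesssim\eps^{2\alpha}\sum_{|m|\le1/\eps}\scal m^{2\gamma-2}+\eps^{2-2\gamma_+}|\log\eps|\;.
\end{equation}
The right-hand side tends to zero if $\alpha>0$.
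\item[(ii)] Let $0<\alpha<1$, and suppose that $|k|^\alpha q_k\to q_\infty$ weakly in $L^2$ as $|k|\to\infty$. Then, for $\gamma<(1-\frac d2)\wedge(1-\alpha)$,
\[
\CW_\gamma\big(\eps^{-\alpha}(u_\eps-u),u^\Lambda\big)\to0\;,\qquad\text{where }\Lambda_m^2=\sum_{l\ne0}|l|^{-2\alpha}|\scal{q_\infty e_l,\rho}|^2\;.
\]
\item[(iii)] Let $\alpha=0$, and suppose that $q_k\to q_\infty$ weakly in $L^2$. Then, for $\gamma<1-\frac d2$,
\[
\CW_\gamma(u_\eps,u^\Lambda)\to0\;,\qquad\text{where }\Lambda_m^2=|\scal{q_m,\rho}|^2-|\scal{q_\infty,\rho}|^2+\norm{q_\infty\rho}^2\;.
\]
\item[(iv)] If $\rho$ is not constant, there is a real trigonometric polynomial $\psi$ with $\scal{\psi,\rho}=0$ such that, for $q_k=\scal k^{-\alpha}\psi$, the reverse of \eqref{e:strong} holds for all $\alpha\ge0$ and $\gamma\in\R$. Consequently none of the three ranges of $\gamma$ can be enlarged, and for $\alpha\ge1$ the conclusion of (ii) fails for every $\gamma$.
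\end{itemize}
\end{thm}

By gluing couplings along the limit, convergence in $\CW_\gamma$ is the same as the mean square convergence of copies on one probability space, which is the formulation used in \cite{HK}.

For arbitrary noise, the density $\rho$ has to be replaced by the Bloch wave $\rho_{\eps m}$ of Lemma~\ref{l:eigen}. For fixed $m$ and small $\eps$, set
\[
\Gamma_{\eps,m}^2=\sum_l|\scal{q_{m+l/\eps}e_l,\rho_{\eps m}}|^2\;,\qquad R_{\eps,m}=\sum_{l\ne0}|\scal{q_{m+l/\eps}e_l,\rho_{\eps m}}|^2\;.
\]

\begin{thm}\label{t:all}
Let $\gamma\in\R$, and let the $q_k\in L^2$ be any functions for which $u_\eps$ is defined in $\CC_\gamma$.
\begin{itemize}
\item[(a)] The processes $u_\eps$ converge in law in $\CC_\gamma$ if and only if they are tight and $\Gamma_{\eps,m}$ has a finite limit $\Lambda_m$ for every $m$. The limit is then $u^\Lambda$. The same holds along subsequences.
\item[(b)] Suppose that the $u_\eps$ are tight and that the $q_k$ do not depend on $\eps$. The following are equivalent: $u_\eps$ converges in law to the classical solution; $u_\eps$ converges in probability; $R_{\eps,m}\to0$ for every $m$.
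\item[(c)] If $\sup_{\eps,m}\norm{Q_m}_\infty<\infty$ and $\gamma<1-\frac d2$, then the $u_\eps$ are tight, and $\rho_{\eps m}$ may be replaced by $\rho$ in (a) and (b).
\end{itemize}
\end{thm}

For $\alpha\ge1$ the fluctuations have size $\eps$, and they converge once they are averaged in time.

\begin{prop}\label{p:large}
Let Assumption~\ref{a:noise} hold with $\alpha\ge1$, and let $\scal{q_k,\rho}=0$ for all $k$. If $\alpha=1$, suppose also that $|k|q_k\to q_\infty$ weakly in $L^2$; if $\alpha>1$, set $q_\infty=0$. Define
\[
\Lambda_m^2=\big|\scal{q_m,m\cdot\nabla_\theta\rho_\theta|_{\theta=0}}\big|^2+\sum_{l\ne0}|l|^{-2}|\scal{q_\infty e_l,\rho}|^2\;.
\]
Then the finite-dimensional distributions of $(t,m)\mapsto\eps^{-1}\int_0^t\scal{u_\eps(s),e_m}\,ds$ converge to those of $(t,m)\mapsto\int_0^t\scal{u^\Lambda(s),e_m}\,ds$.
\end{prop}

The proofs use two lemmas on Gaussian processes. The general facts about Gaussian measures quoted below can be found in \cite[Chapter 3]{LT}.

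\begin{lemma}\label{l:gauss}
Let $X$ be a centred Gaussian process on $[0,T]$ with values in a separable real Hilbert space. Suppose that, for some $h,\beta\in(0,1]$, all $t,t'$ with $|t-t'|\le h$ and all unit vectors $\varphi$,
\[
\E\norm{X(t)}^2\le\Sigma^2\;,\qquad\E\norm{X(t)-X(t')}^2\le\Sigma^2\big(|t-t'|/h\big)^\beta\;,\qquad\E\scal{X(t),\varphi}^2\le\sigma^2\;.
\]
Then $X$ has a continuous version, and $\E\sup_t\norm{X(t)}^2\le C_\beta\big(\Sigma^2+\sigma^2\log(2+T/h)\big)$.
\end{lemma}

\begin{proof}
Cover $[0,T]$ by $\lceil T/h\rceil$ intervals $I$ of length at most $h$, and let $Z_I=\sup_I\norm X$. All moments of a Gaussian vector are comparable. Kolmogorov's criterion, applied after rescaling time by $h$, therefore gives continuity and $\E Z_I\le C_\beta\Sigma$. Gaussian concentration gives $\mathbb P(Z_I\ge\E Z_I+x)\le e^{-x^2/2\sigma^2}$. Take a union bound over $I$ and integrate in $x$.
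\end{proof}

\begin{lemma}\label{l:OU}
With $E_n=\{m:2^n\le\scal m<2^{n+1}\}$, one has for every $\gamma\in\R$
\[
\tn{u^\Lambda}_\gamma^2\lesssim\sum_{n\ge0}2^{n(2\gamma-2+d)}\max_{m\in E_n}\Lambda_m^2\;,
\]
and $u^\Lambda$ has paths in $\CC_\gamma$ if the sum is finite. In particular, if a uniformly bounded family of sequences $\Lambda^\eps$ converges pointwise to $\Lambda$, then $\CW_\gamma(u^{\Lambda^\eps},u^\Lambda)\to0$ for $\gamma<1-\frac d2$.
\end{lemma}

\begin{proof}
The process $Y(t)=\int_0^te^{-\mu(m)(t-s)}d\hat W_m(s)$ satisfies $\E|Y(t)|^2\lesssim\scal m^{-2}$ and $\E|Y(t)-Y(t')|^2\lesssim|t-t'|$. Apply Lemma~\ref{l:gauss} to the modes in $E_n$, with
\[
h=4^{-n}\;,\qquad\sigma^2=C2^{n(2\gamma-2)}\max_{E_n}\Lambda_m^2\;,\qquad\Sigma^2=C2^{nd}\sigma^2\;,
\]
and sum over $n$. For the last claim, drive both equations by the same $\hat W$ and use dominated convergence.
\end{proof}

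\begin{proof}[Proof of Theorem~\ref{t:compare}]
Let $X=u_\eps-\bar u_\eps$, which is real. By \eqref{e:ubar} and \eqref{e:bloch}, its component in $V_m$ is
\[
X_m(t)=\sum_l\int_0^te_m\Big(G_{\eps m}\big(\tfrac{t-s}{\eps^2}\big)Q_me_l\Big)^\eps\,dW_{m+l/\eps}(s)\;.
\]
It\^o's isometry, \eqref{e:weight} and Lemma~\ref{l:kernel} give
\[
\E\norm{X_m(t)}_{H^\gamma}^2\lesssim\eps^2w_m\kappa_m^2\;,\qquad\E\norm{X_m(t)-X_m(t')}_{H^\gamma}^2\lesssim\eps^2w_m\kappa_m^2\big(|t-t'|/\eps^2\big)^\beta\;.
\]
The $X_m$ are uncorrelated and lie in orthogonal subspaces. Hence, for $\varphi=\sum_m\varphi_m$ with $\varphi_m\in V_m$,
\[
\E|\scal{X(t),\varphi}_{H^\gamma}|^2\le\sum_m\norm{\varphi_m}_{H^\gamma}^2\,\E\norm{X_m(t)}_{H^\gamma}^2\lesssim\norm\varphi_{H^\gamma}^2\,\eps^2\max_mw_m\kappa_m^2\;.
\]
Lemma~\ref{l:gauss} with $h=\eps^2$ now yields \eqref{e:compare}.

Suppose that $\rho$ is not constant. Choose $j\ne0$ and $g\in\{\cos(j\cdot y),\sin(j\cdot y)\}$ with $\scal{g,\rho}\ne0$. Let $\psi$ be $\scal{g,\rho}-g$, normalised in $L^2$. Then
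\begin{equation}\label{e:psi}
\scal{\psi,\rho}=0\;,\qquad\scal{\psi,1}\ne0\;,\qquad\scal{\psi,e_j}\ne0\;.
\end{equation}
Take $q_m=\kappa_m\psi$ for $m\in B_\eps^\circ$, and $q_k=0$ otherwise. Then $\norm{Q_m}_p=\kappa_m$ and $\bar u_\eps=0$. For $k=m+l/\eps$ with $l\in\{0,j\}$,
\[
Z_k(t):=\scal{u_\eps(t),e_k}=\kappa_m\int_0^t\big\langle S_{\eps m}\big(\tfrac{t-s}{\eps^2}\big)\psi,e_l\big\rangle\,dW_m(s)\;.
\]
By Lemma~\ref{l:basic}(b) and \eqref{e:psi}, there is $\delta>0$ such that $|\scal{S_\theta(\tau)\psi,e_l}|\gtrsim1$ for all $\tau\le\delta$ and all $\theta$. With $h=\delta\eps^2$ we get $\E|Z_k(h)|^2\gtrsim\eps^2\kappa_m^2$. Since $\scal m^{2\gamma}+\scal{m+j/\eps}^{2\gamma}\asymp w_m$, summing over $m$ and $l$ shows that $\tn{u_\eps}_\gamma^2$ dominates the first term in \eqref{e:compare}.

The part of $Z_k(nh)$ contributed by the time interval $[(n-1)h,nh]$ is independent of the past and has the law of $Z_k(h)$. So either the real parts or the imaginary parts of the variables $Z_k(nh)$, $n\le T/h$, are at mutual $L^2$ distance $\gtrsim\eps\kappa_m$. By Sudakov's inequality, $M$ centred jointly Gaussian variables at mutual distance at least $a$ have expected maximum $\gtrsim a\sqrt{\log M}$. Hence $\E\sup_t|Z_k(t)|^2\gtrsim\eps^2\kappa_m^2|\log\eps|$, which accounts for the second term.
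\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:three}]
Let $\gamma<1\wedge(1+\alpha-\frac d2)$, and let $\Pi$ be the projection onto the modes in $B_\eps^\circ$. We write
\[
u_\eps-u=(u_\eps-\bar u_\eps)+v_\eps-(1-\Pi)u\;,\qquad v_\eps=\bar u_\eps-\Pi u\;.
\]
By Lemma~\ref{l:noise}, Theorem~\ref{t:compare} applies with $\kappa_m=C\scal m^{-\alpha}$. We evaluate \eqref{e:compare} using $\sum_{m\in B_\eps}\scal m^a\lesssim\eps^{-a-d}+|\log\eps|$, valid for every real $a$. We bound $(1-\Pi)u$ by Lemma~\ref{l:OU}. The result is
\begin{equation}\label{e:remainder}
\tn{u_\eps-\bar u_\eps}_\gamma^2+\tn{(1-\Pi)u}_\gamma^2\lesssim\eps^{2+2\alpha-d-2\gamma}+\eps^{2-2\gamma_+}|\log\eps|\;.
\end{equation}
The process $v_\eps$ consists of the terms $l\ne0$ in \eqref{e:ubar}. It has the law of $u^{\Theta_\eps}$, where $\Theta_{\eps,m}=\norm{(Q_m')^*\rho}\lesssim\eps^\alpha$ on $B_\eps^\circ$ and $\Theta_{\eps,m}=0$ elsewhere. By Lemma~\ref{l:OU}, $\tn{v_\eps}_\gamma^2$ is bounded by the first term in \eqref{e:strong}. That term also dominates $\eps^{2+2\alpha-d-2\gamma}$, so (i) follows.

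Suppose now that $|k|^\alpha q_k\to q_\infty$ weakly, for some $\alpha\ge0$. We claim that, for every $m$,
\begin{equation}\label{e:amplitude}
\eps^{-2\alpha}\Theta_{\eps,m}^2=\sum_{l\ne0}\eps^{-2\alpha}|\scal{q_{m+l/\eps}e_l,\rho}|^2\;\longrightarrow\;\sum_{l\ne0}|l|^{-2\alpha}|\scal{q_\infty e_l,\rho}|^2\;.
\end{equation}
Each term converges. By \eqref{e:CS}, the $l$-th term is at most $C|l|^{-2\alpha}\sum_n\scal{n-l}^{-2r}|\scal{\rho,e_n}|^2$. This bound is summable in $l$, because
\[
|l|^{-2\alpha}\scal{n-l}^{-2r}\le|l|^{-2(\alpha+r)}+\scal{n-l}^{-2(\alpha+r)}
\]
and $\alpha+r>\frac d2$. The claim follows by dominated convergence.

In case (ii), the right-hand side of \eqref{e:remainder} is $o(\eps^{2\alpha})$, while $\eps^{-\alpha}v_\eps$ converges in $\CW_\gamma$ by \eqref{e:amplitude} and Lemma~\ref{l:OU}. In case (iii), \eqref{e:remainder} tends to zero. Moreover $\Lambda_{\eps,m}^2=|\scal{q_m,\rho}|^2+\Theta_{\eps,m}^2$ on $B_\eps^\circ$, which converges boundedly to $\Lambda_m^2$ by \eqref{e:amplitude} and Parseval's identity. We conclude again by Lemma~\ref{l:OU}.

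For (iv), take $\psi$ as in \eqref{e:psi}, so that $u=0$. The conditional expectation of $u_\eps$ given $W_0$ is the example from Theorem~\ref{t:compare} with $\kappa_0=1$ and all other $\kappa_m$ equal to zero. Since $w_0\asymp\eps^{-2\gamma_+}$, Jensen's inequality gives $\tn{u_\eps}_\gamma^2\gtrsim\eps^{2-2\gamma_+}|\log\eps|$.

Next, $\psi\rho$ is non-zero and has mean zero, so $\scal{\psi e_l,\rho}\ne0$ for some $l\ne0$. Let $m\in B_\eps^\circ$, and apply Lemma~\ref{l:kernel} with $p=2$, $\gamma=0$ and a rank one operator $Q$. We find that
\[
\scal{S_{\eps m}(t/\eps^2)(\psi e_l),1}=e^{-\mu(m)t}\scal{\psi e_l,\rho}+O(\eps)\qquad\text{in }L^2(0,T)\;.
\]
The main term has norm $\asymp\scal m^{-1}$. Keeping only the contribution of $W_{m+l/\eps}$, we obtain $\E|\scal{u_\eps(T),e_m}|^2\gtrsim\eps^{2\alpha}\scal m^{-2}$ for $|m|\le c/\eps$, with $c$ small. Summing over these $m$ completes the proof of the reverse inequality.

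The right-hand side of \eqref{e:strong} does not tend to zero if $\gamma\ge1\wedge(1+\alpha-\frac d2)$. After division by $\eps^{2\alpha}$, it tends to infinity if $\gamma\ge1-\frac d2$ or $\gamma_+\ge1-\alpha$. This gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:white}]
Here $Q_m$ is the identity, so $\bar u_\eps$ has the law of $\Pi\hat u$. Theorem~\ref{t:compare} and Lemma~\ref{l:OU} bound $\CW_\gamma(u_\eps,\hat u)^2$ by the right-hand side of \eqref{e:remainder} with $\alpha=0$. This is the stated upper bound.

Now suppose that $\rho$ is not constant, so that $\norm\rho>1$, and consider an arbitrary coupling. Write $Z_m=\scal{u_\eps,e_m}$, $Y_m=\scal{\hat u,e_m}$ and $h=\delta\eps^2$. For $m\in B_\eps$,
\[
\E|Z_m(h)|^2=\eps^2\int_0^\delta\norm{S_{\eps m}(\tau)^*1}^2\,d\tau\;,\qquad\E|Y_m(h)|^2=\eps^2\norm\rho^2\int_0^\delta e^{-2\mu(\eps m)\tau}\,d\tau\;.
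\]
By Lemma~\ref{l:basic}(b), both integrals are $\delta(1+o(1))$ as $\delta\to0$, uniformly in $\eps$ and $m$. For small fixed $\delta$, the standard deviations of $Z_m(h)$ and $Y_m(h)$ therefore differ by $\gtrsim\eps$. Hence
\[
\tn{u_\eps-\hat u}_\gamma^2\ge\sum_{m\in B_\eps}\scal m^{2\gamma}\,\E|Z_m(h)-Y_m(h)|^2\gtrsim\eps^2\sum_{m\in B_\eps}\scal m^{2\gamma}\;,
\]
which proves the lower bound for $\gamma\ge-\frac d2$.

For the remaining $\gamma$ we compare the largest increments of $Z_0$ and $Y_0$. Let $f(\tau)=S_0(\tau)^*1$ for $\tau\ge0$, and $f(\tau)=0$ for $\tau<0$. For every $t$,
\[
\E|Z_0(t+h)-Z_0(t)|^2\le\eps^2V(\delta)\;,\qquad V(\delta)=\int_\R\norm{f(\tau+\delta)-f(\tau)}^2\,d\tau\;.
\]
The Laplace transform of $f$ is $\hat f(z)=(z-\CL_0^*)^{-1}1$. By Lemma~\ref{l:basic}(a), the operators $z(z-\CL_0^*)^{-1}$ are uniformly bounded on $\Re z>0$. As $|z|\to\infty$ they converge to the identity on the domain of $\CL_0^*$, and hence strongly. So the function
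\[
N(\omega)=\sup_{\eta>0}\norm{(\eta+i\omega)\hat f(\eta+i\omega)}
\]
is bounded and tends to $1$ at infinity. As in Lemma~\ref{l:kernel}, Plancherel's theorem and Fatou's lemma give
\[
\frac{V(\delta)}\delta\le\frac1{2\pi}\int_\R\frac{|e^{i\omega}-1|^2}{\omega^2}\,N(\omega/\delta)^2\,d\omega\;\longrightarrow\;1\qquad\text{as }\delta\to0\;.
\]
Fix $a\in(1,\norm\rho)$, and then fix $\delta$ with $V(\delta)\le a^2\delta$. Let $M=\lfloor T/h\rfloor$, and let $\Delta_n$ denote the increment over $[(n-1)h,nh]$. The usual bound on Gaussian maxima gives
\[
\E\max_{n\le M}|\Delta_nZ_0|\le a\sqrt{2h\log(2M)}\;.
\]
On the other hand, $Y_0$ is $\norm\rho$ times a Brownian motion, so
\[
\E\max_{n\le M}|\Delta_nY_0|=(1+o(1))\norm\rho\sqrt{2h\log M}\;.
\]
The two maxima differ by at most $2\sup_t|Z_0-Y_0|$. Therefore $\E\sup_t|Z_0-Y_0|\gtrsim\eps|\log\eps|^{1/2}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
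Suppose that the $u_\eps$ are tight. Fix $m$ and put
\[
\theta=\eps m\;,\qquad f_l=q_{m+l/\eps}e_l\;,\qquad g_l=\scal{f_l,\rho_\theta}\;,\qquad K_l(t)=\scal{S_\theta(t/\eps^2)f_l,1}\;.
\]
Then $\norm g_{\ell^2}=\Gamma_{\eps,m}$, and
\[
Z^\eps(t):=\scal{u_\eps(t),e_m}=\sum_l\int_0^tK_l(t-s)\,dW_{m+l/\eps}(s)\;.
\]
We use tightness in two ways. First, a centred Gaussian vector with $\mathbb P(\norm X\le R)\ge\frac34$ satisfies $\E\norm X^2\le CR^2$ for a universal $C$. So $\tn{u_\eps}_\gamma$ is bounded. Second, $Z^\eps(\eps)\to0$ in probability by equicontinuity, and hence in $L^2$. Thus
\begin{equation}\label{e:tight}
\int_0^T\norm{K(t)}_{\ell^2}^2\,dt\le C\;,\qquad\int_0^\eps\norm{K(t)}_{\ell^2}^2\,dt\to0\;.
\end{equation}

Choose $n\ge1$ with $\gamma\ge-n$. Since $\scal{m+j/\eps}\lesssim\scal j/\eps$ for all $j$, Lemma~\ref{l:basic}(c) and \eqref{e:bloch} give
\[
\sum_l\norm{S_\theta(1)f_l}^2\lesssim\sum_l\int_0^1\norm{S_\theta(\tau)f_l}_{H^{-n}}^2\,d\tau\lesssim\eps^{-2n-2}\,\E\norm{u_\eps(\eps^2)}_{H^{-n}}^2\le C\eps^{-2n-2}\;.
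\]
This polynomial bound is enough to discard the rest of the spectrum. Indeed, for $t\ge\eps$, Lemma~\ref{l:eigen} applied to $S_\theta(1)f_l$ over the time $t/\eps^2-1$ yields
\[
\norm{K(t)-e^{-\lambda(\theta)t/\eps^2}g}_{\ell^2}\le C\eps^{-n-1}e^{-c/\eps}\;.
\]
Since $\lambda(\eps m)/\eps^2\to\mu(m)$, the first bound in \eqref{e:tight} shows that $\Gamma_{\eps,m}$ is bounded. Using also the second, we get $\int_0^T\norm{K(t)-e^{-\mu(m)t}g}_{\ell^2}^2\,dt\to0$. In other words,
\begin{equation}\label{e:slow}
\sup_{t\le T}\E\Big|Z^\eps(t)-\sum_lg_l\int_0^te^{-\mu(m)(t-s)}\,dW_{m+l/\eps}(s)\Big|^2\to0\;.
\end{equation}
For any finite set of $m$ and small $\eps$, the sums in \eqref{e:slow} have the joint law of the corresponding modes of $u^{\Gamma_\eps}$. This follows as for \eqref{e:ubar}, using $\rho_{-\theta}=\overline{\rho_\theta}$.

If $\Gamma_{\eps,m}\to\Lambda_m$ for all $m$, then every limit point of $u_\eps$ has the law of $u^\Lambda$. Conversely, if $u_\eps$ converges in law, then it is tight and the variance of $Z^\eps(T)$ converges. By \eqref{e:slow}, so does $\Gamma_{\eps,m}$. This proves (a).

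In (b) we have $g_0\to\scal{q_m,\rho}$, so $\Gamma_{\eps,m}^2=|\scal{q_m,\rho}|^2+R_{\eps,m}+o(1)$. By (a), the first and third conditions are equivalent. If they hold, \eqref{e:slow} shows that each mode of $u_\eps-u$ tends to zero in $L^2$ at each time. As $u_\eps-u$ is tight, it tends to zero in probability.

Conversely, suppose that $u_\eps$ converges in probability. Then the Gaussian variables $Z^\eps(T)$ converge in $L^2$. By \eqref{e:slow}, the vectors in $\ell^2(\Z^d)$ with entry $g_l$ at position $m+l/\eps$, and zero elsewhere, form a Cauchy sequence. Their entry at any fixed $k\ne m$ is eventually zero. Hence $R_{\eps,m}\to0$.

In (c), Theorem~\ref{t:compare} gives $\tn{u_\eps-\bar u_\eps}_\gamma\to0$. The $\Lambda_{\eps,m}$ are uniformly bounded, so every subsequence has a further subsequence along which they converge pointwise. Along it, $\bar u_\eps$ converges in law by Lemma~\ref{l:OU}. This proves tightness. Finally, $\norm{Q_m^*(\rho_{\eps m}-\rho)}\le C\eps|m|\to0$, so $\rho_{\eps m}$ may be replaced by $\rho$.
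\end{proof}

Theorem~\ref{t:allintro} follows from parts (a) and (c).

\begin{proof}[Proof of Proposition~\ref{p:large}]
We keep the notation of the previous proof. Since $\norm{Q_m}_\infty\lesssim1$, Lemma~\ref{l:eigen} gives
\[
\eps^{-1}\norm{K(t)-e^{-\lambda(\theta)t/\eps^2}g}_{\ell^2}\lesssim\eps^{-1}e^{-ct/\eps^2}\;.
\]
The integral of the right-hand side over $t\ge0$ is $O(\eps)$. By the stochastic Fubini theorem, the kernel of $\int_0^tZ^\eps$ is the primitive of $K$. It is therefore enough to show that $\eps^{-1}\Gamma_{\eps,m}\to\Lambda_m$.

Since $\scal{q_m,\rho}=0$, we have $\eps^{-1}g_0\to\scal{q_m,m\cdot\nabla_\theta\rho_\theta|_{\theta=0}}$. For the terms $l\ne0$ we may replace $\rho_\theta$ by $\rho$, because $\eps^{-1}\norm{(Q_m')^*(\rho_\theta-\rho)}\lesssim\eps^\alpha|m|$. Their contribution is then $\eps^{-2}\Theta_{\eps,m}^2$. This tends to zero if $\alpha>1$, and its limit is given by \eqref{e:amplitude} if $\alpha=1$.
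\end{proof}

We close with two remarks on Assumption~\ref{a:noise}.

\begin{rmk}\label{r:threshold}
The condition $\alpha+r>\frac d2$ cannot be weakened. Suppose that $\alpha+r\le\frac d2$. Choose disjoint finite symmetric sets $F_n\subset n\Z^d\setminus\{0\}$, and put
\[
q_k(y)=\scal k^{-\alpha}\scal{k/n}^{-r}\cos(k\cdot y/n)\qquad\text{for }k\in F_n\;,
\]
with all other $q_k$ equal to zero. Then $\norm{q_k}_{H^r}\le\scal k^{-\alpha}$. As $|l|\to\infty$ we have $\scal{\cos(l\cdot y)e_l,\rho}\to\frac12$. If $F_n$ is far enough from the origin, it follows that
\[
\Gamma_{1/n,0}^2\gtrsim n^{-2\alpha}\sum_{k\in F_n}|k/n|^{-2(\alpha+r)}\;.
\]
The full series over $n\Z^d\setminus\{0\}$ diverges, so the $F_n$ can be chosen to make the right-hand side tend to infinity. By Theorem~\ref{t:all}, $u_\eps$ does not converge in law in any $\CC_\gamma$.
\end{rmk}

\begin{rmk}\label{r:HK}
In the arXiv version of \cite{HK}, the third theorem is stated under the condition $\sum_k\scal k^{-\eta}\norm{q_k-q_\infty}_{H^1}^2<\infty$ for some $\eta\in[0,1)$. The text there also takes $q_k$ to be bounded in $H^1$ and to converge to $q_\infty$. These two properties imply the hypotheses of Theorem~\ref{t:three}(iii), which needs no summability.

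For $\eta>0$ they do not follow from the summability condition, and that condition alone is not sufficient. Take $d=1$ and $A=\rho=1$. Let $q_k=1+\cos y$ if $|k|$ is a power of two, and $q_k=1$ otherwise. The summability condition holds for every $\eta>0$. However, $\Gamma_{\eps,0}^2$ equals $\frac32$ if $1/\eps$ is a power of two and $1$ otherwise, so $u_\eps$ does not converge in law.
\end{rmk}

\end{document}
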